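\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thrm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Simplifying triangulations via heavy edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bell's theorem that one flip, or one power of a Dehn twist, removes a definite fraction of the intersections between a triangulation and a sufficiently complicated curve. The proof also lowers the constant involved from doubly to singly exponential in the size of the triangulation.
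\end{abstract}

\noindent \textbf{Mathematics Subject Classification (2020):} 57K20

\section{Introduction}

Fix an ideal triangulation $\calT$ of an orientable punctured surface $S$ with $\chi(S) < 0$, and write $\zeta := -3\chi(S)$ for its number of edges. By a \emph{curve} we mean an essential simple closed curve, up to isotopy. The complexity of a curve $\gamma$ is measured by $\iota(\gamma, \calT)$, the sum of its geometric intersection numbers with the edges of $\calT$.

Bell showed that when this number is large a single move lowers it by a definite fraction \cite[Theorem~3.7]{Bell}. Bell and Webb then used this to compute geometric intersection numbers in polynomial time \cite{BellWebb}. Our purpose is to give a short, self-contained proof of Bell's theorem, in the following form:

\begin{maintheorem}
Let $D := 19^\zeta \zeta$ and let $\gamma$ be a curve with $\iota(\gamma, \calT) > D$. Then $\iota(\gamma, \calT') \leq (1 - 1/D) \, \iota(\gamma, \calT)$ for some triangulation $\calT'$ obtained from $\calT$ by either:
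\begin{itemize}
\item a flip, or
\item a power $T_\delta^k$ of a Dehn twist, with $\iota(\delta, \calT) \leq 2\zeta$ and $|k| \leq \iota(\gamma, \calT)$.
\end{itemize}
\end{maintheorem}

The constant in \cite{Bell} is $80 \zeta B (10B + 1)^C$, with $B = 25^{\zeta}$ and $C = 4^{\zeta}$. This is larger than ours, and increasing $D$ only weakens the statement, so the original theorem follows.

The idea is to find a gap in the list of numbers $\iota(\gamma, e)$, and to call the edges above the gap \emph{heavy}. If a triangle has exactly one heavy side then we flip that side. If none does then we can walk through the triangulation forever, always leaving by the rightmost heavy side. This walk falls into a cycle. The gap forces a wide band of $\gamma$ to follow the cycle, and we twist about it.

The plan of following $\gamma$ from near the middle of an edge that it meets often, and twisting when it returns, is Bell's. He carries it out by estimating recursively how far a strand can stray from the middle, sorting the strands into as many as $4^\zeta$ blocks, locating a gap in the sizes of these blocks and proving a first return property for wide ones. Locating the gap among the $\zeta$ edges instead tells us the route of the band in advance. The recursion, the blocks and the first return argument are then all unnecessary.

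Unwinding a spiral in one step is also a well-established device. It appears, for instance, in the work of:
\begin{itemize}
\item Agol, Hass and Thurston on counting orbits of interval pairings \cite{AHT},
\item Dynnikov and Wiest on braids \cite{DynnikovWiest},
\item Erickson and Nayyeri on tracing normal curves \cite{EricksonNayyeri}, and
\item Lackenby and Yazdi on moves between triangulations \cite{LackenbyYazdi}.
\end{itemize}
The last of these uses the Agol--Hass--Thurston algorithm to join two triangulations that meet $N \geq 2$ times by $O(\zeta^3 \log N)$ flips and twists. This depends on $\zeta$ far better than our Corollary~\ref{cor:iterate} does, but it bounds the length of a whole sequence rather than the gain from one move.

\section{Flips}

Throughout, $\gamma$ is drawn in minimal position with respect to every edge of $\calT$, for example by making everything geodesic in a complete hyperbolic metric. The edges then cut $\gamma$ into \emph{segments}, each joining two different sides of a triangle. We regard a triangle as having three sides even if two of them are the same edge. The \emph{weight} of an edge $e$ is $w(e) := \iota(\gamma, e)$.

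A \emph{cooriented edge} is an edge together with a direction in which to cross it. There are $2\zeta$ of these, and each has a left and a right. We locate points along them using a signed variant of Bell's insulation.

\begin{definition}
Let $e$ be a cooriented edge. A point of $\gamma \cap e$ with $L$ points of $\gamma \cap e$ to its left and $R$ to its right has \emph{offset} $L - R$.
\end{definition}

The offsets on $e$ run from $1 - w(e)$ to $w(e) - 1$ in steps of two. Reversing the coorientation negates them.

\begin{lemma}
\label{lem:turn}
Suppose that $e$ is cooriented into a triangle whose other sides are $a$ on the left and $b$ on the right, both cooriented outwards. The segment entering through $e$ at offset $x$ leaves:
\begin{itemize}
\item through $a$, at offset $x + w(e) - w(a)$, exactly when $x < w(a) - w(b)$, and
\item through $b$, at offset $x - w(e) + w(b)$, exactly when $x > w(a) - w(b)$.
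\end{itemize}
\end{lemma}

\begin{proof}
If the segment starts with $L$ points to its left then $x = 2L + 1 - w(e)$. The segments from $e$ to $a$ are the leftmost $\frac{1}{2}(w(e) + w(a) - w(b))$. Ours is among them exactly when $2L + 1 < w(e) + w(a) - w(b)$, that is, when $x < w(a) - w(b)$. It then also ends with $L$ points to its left, and so at offset $2L + 1 - w(a)$. The second case is the mirror image of the first.
\end{proof}

When the triangles on the two sides of $e$ are different they form a square, and we may \emph{flip} $e$ by exchanging it for the other diagonal $f$. See Figure~\ref{fig:flip}. The next bound is standard, and is really an equality \cite[Page~30]{Mosher}. We include a proof for completeness.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\draw (-2,0) -- node[above left] {$a$} (0,1.3) -- node[above right] {$b$} (2,0)
  -- node[below right] {$c$} (0,-1.3) -- node[below left] {$d$} (-2,0);
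\draw (-2,0) -- (2,0);
\draw [dashed] (0,-1.3) -- (0,1.3);
\draw [->] (-0.7,0) -- (-0.7,0.4);
\node [below] at (-0.7,0) {$e$};
\node [right] at (0,0.5) {$f$};
\end{tikzpicture}
\caption{The square about a cooriented edge $e$.}
\label{fig:flip}
\end{figure}

\begin{proposition}
\label{prop:flip}
With the labels of Figure~\ref{fig:flip},
\[ w(f) \leq \max(w(a) + w(c), \, w(b) + w(d)) - w(e). \]
\end{proposition}

\begin{proof}
An arc of $\gamma$ in the square needs to cross $f$ only if it misses $e$ or joins opposite sides, and then only once. The number of arcs missing $e$ is $\frac{1}{2}(w(a) + w(b) + w(c) + w(d)) - w(e)$. By Lemma~\ref{lem:turn}, applied in both triangles, an arc joining opposite sides crosses $e$ at an offset strictly between $w(a) - w(b)$ and $w(d) - w(c)$. These two numbers have the same parity, so there are at most $\frac{1}{2}|w(a) + w(c) - w(b) - w(d)|$ such arcs. Adding the two counts gives the bound.
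\end{proof}

\section{Twists}

We write $T_\delta$ for the Dehn twist about a curve $\delta$ \cite[Chapter~3]{FM}. We first describe a configuration in which a power of a twist removes many intersections. We then show that either this configuration or a good flip is always available.

\subsection{Spirals}

\begin{definition}
Let $e_0, \ldots, e_{n-1}$ be distinct cooriented edges and put $e_n := e_0$. A \emph{spiral} of \emph{width} $h$ consists of $h + 1$ paths in $\gamma$, called \emph{strands}, which start at consecutive points of $\gamma \cap e_0$. Each strand is made of $n$ segments and meets $e_0, e_1, \ldots, e_n$ in turn, always in the direction of the coorientation and always at a positive offset.
\end{definition}

By Lemma~\ref{lem:turn}, each step changes the offsets of all of the strands by the same amount. So the strands remain consecutive, and they return to $e_0$ in their original order with their offsets changed by a common amount $\pm 2s$. We call the integer $s \geq 0$ the \emph{shift}.

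\begin{lemma}
\label{lem:spiral}
If $\gamma$ contains a spiral of width $h$ and shift $s$, where $h > 2s$, then
\[ \iota(\gamma, T_\delta^k(\calT)) \leq \iota(\gamma, \calT) - (h - 2s) \]
for some curve $\delta$ with $\iota(\delta, \calT) \leq 2\zeta$ and some integer $k$ with $|k| \leq h$.
\end{lemma}

\begin{proof}
Let $I_i \subset e_i$ be the interval spanned by the strands after $i$ steps. As offsets are positive, $I_i$ lies in the right half of $e_i$, and the two coorientations of an edge have disjoint right halves. Hence $I_0, \ldots, I_n$ are pairwise disjoint, except that $I_0$ overlaps $I_n$. The strands meet these two intervals from opposite sides of $e_0$.

Between $I_i$ and $I_{i+1}$ the outermost strands bound a quadrilateral in a triangle. Since $\gamma$ is simple, it follows that these quadrilaterals meet only along the intervals. Their union is therefore a rectangle $[0, h] \times [0, 1]$, embedded in $S$ except that $(r, 1)$ is glued to $(r + s, 0)$ for $0 \leq r \leq h - s$. Here we choose the coordinates $(r, t)$ so that $r$ increases in the direction of the shift, the strands are the lines $r \in \ZZ$, and $I_i$ is the line $t = i/n$.

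Now put $y := r + st$. The coordinates $(y, t)$ identify the glued rectangle with a subset of the cylinder $\RR \times \RR/\ZZ$ containing $[s, h] \times \RR/\ZZ$. There $\gamma$ is given by $y - st \in \ZZ$, as in Figure~\ref{fig:spiral}. Let $k$ be the largest integer with $ks < h - s$. This exists because $s \neq 0$: otherwise the strands would close up into $h + 1 \geq 2$ disjoint circles, whereas $\gamma$ is connected. Note that $1 \leq k \leq h$ and $ks \geq h - 2s$. Choose an irrational $y_0$ with $s < y_0 < h - ks$, and let $\delta$ be the core of the annulus
\[ A := [y_0, y_0 + ks] \times \RR/\ZZ. \]
The triangulation meets $A$ in the $n$ arcs $t = i/n$, each of which crosses $\gamma$ exactly $ks$ times. In particular $\iota(\delta, \calT) \leq n \leq 2\zeta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.7cm, y=0.8cm, thick]
\fill [gray!20] (2.4,0) rectangle (10.4,3);
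\foreach \i in {0,1,2,3} \draw ({2*\i/3},\i) -- ({11+2*\i/3},\i);
\foreach \j in {0,...,11} \draw [red] (\j,0) -- ({\j+2},3);
\foreach \j in {0,1,2,3} \draw [blue, dashed] ({2.4+2*\j},0) -- ({4.4+2*\j},3);
\node [left] at (0,0) {$I_0$};
\node [right] at (13,3) {$I_n$};
\node [below] at (2.4,0) {$y_0$};
\node [below] at (10.4,0) {$y_0 + ks$};
\end{tikzpicture}
\caption{A spiral with $n = 3$, $h = 11$ and $s = 2$, with its top glued vertically to its bottom. The annulus $A$ is shaded and the image of one arc of $\calT \cap A$ under the twist is dashed.}
\label{fig:spiral}
\end{figure}

The homeomorphism
\[ (y, t) \mapsto \left(y, \; t + \frac{y - y_0}{s}\right) \]
of $A$, extended to $S$ by the identity, represents $T_\delta^{\pm k}$. Along the image of the arc $t = i/n$ we have $y - st \equiv y_0 - si/n \pmod{1}$, which is irrational. So these images miss $\gamma$. Nothing changes outside of $A$, and so the twist removes $nks \geq h - 2s$ intersections. In particular it is not isotopic to the identity, so $\delta$ is essential.
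\end{proof}

\subsection{Heavy edges}

It remains to find either a good flip or a spiral whose width comfortably exceeds twice its shift.

\begin{theorem}
\label{thrm:main}
Let $D := 19^\zeta \zeta$ and let $\gamma$ be a curve with $\iota(\gamma, \calT) > D$. Then $\iota(\gamma, \calT') \leq (1 - 1/D) \, \iota(\gamma, \calT)$ for some triangulation $\calT'$ obtained from $\calT$ by either:
\begin{itemize}
\item a flip, or
\item a power $T_\delta^k$ of a Dehn twist, with $\iota(\delta, \calT) \leq 2\zeta$ and $|k| \leq \iota(\gamma, \calT)$.
\end{itemize}
\end{theorem}

\begin{proof}
We must remove at least $m := \iota(\gamma, \calT)/D > 1$ intersections. Let $E$ be the largest weight of an edge of $\calT$, and call $u(e) := E - w(e) \geq 0$ the \emph{deficit} of $e$.

We declare edges to be \emph{heavy} one at a time, keeping track of
\[ \sigma := m + \sum_{e \text{ heavy}} u(e). \]
Begin with one edge of deficit zero. As long as some further edge has deficit at most $18\sigma$, declare it heavy too. Call the edges that remain at the end \emph{light}. Then heavy edges have deficit less than $\sigma$ and light edges have deficit more than $18\sigma$. Moreover, each addition multiplied $\sigma$ by at most $19$, and so
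\[ 1 < m \leq \sigma \leq 19^{\zeta - 1} m = \frac{\iota(\gamma, \calT)}{19\zeta} \leq \frac{E}{19}. \]

Suppose first that some triangle has exactly one heavy side $e$. Its other sides $a$ and $b$ are light, so neither is the edge $e$, and $e$ can be flipped. By Proposition~\ref{prop:flip} the flip lowers $\iota(\gamma, \calT)$ by
\[ w(e) - w(f) \geq 2(E - \sigma) - \big((E - 18\sigma) + E\big) = 16\sigma \geq m. \]

So suppose instead that no triangle has exactly one heavy side. A cooriented heavy edge points into a triangle with other sides $a$ on the left and $b$ on the right, at least one of which is heavy. Define its \emph{successor} to be $b$ if $b$ is heavy and $a$ otherwise, cooriented outwards. The number $w(a) - w(b) = u(b) - u(a)$ is less than $\sigma$ in the first case and more than $17\sigma$ in the second. Lemma~\ref{lem:turn} therefore gives:
\begin{itemize}
\item[$(*)$] a segment that enters through a cooriented heavy edge at an offset in $[\sigma, 17\sigma]$ leaves through the successor of that edge.
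\end{itemize}

Taking successors repeatedly leads to a cycle $e_0, \ldots, e_{n-1}, e_n = e_0$, in which $e_0, \ldots, e_{n-1}$ are distinct cooriented heavy edges. Each edge occurs at most twice among these, so
\begin{equation}
\label{eqn:drift}
\sum_{i=0}^{n-1} |w(e_{i+1}) - w(e_i)| \leq 2 \sum_{i=0}^{n-1} u(e_i) \leq 4(\sigma - m).
\end{equation}
Follow $\gamma$ from any point of $e_0$ whose offset is in $[5\sigma, 13\sigma]$. By Lemma~\ref{lem:turn}, a step from $e_i$ to $e_{i+1}$ changes the offset by $\pm(w(e_{i+1}) - w(e_i))$. By induction, using $(*)$ and \eqref{eqn:drift}, the path meets $e_0, e_1, \ldots, e_n$ in turn and its offset stays in $[\sigma, 17\sigma]$. These paths are thus the strands of a spiral, whose shift satisfies $2s \leq 4(\sigma - m)$.

Finally, $w(e_0) \geq E - \sigma \geq 18\sigma$, so the offsets on $e_0$ extend past $13\sigma$. As they are spaced two apart, the spiral has $h + 1 > 4\sigma - 1$ strands. Hence
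\[ h - 2s > (4\sigma - 2) - 4(\sigma - m) = 4m - 2 > m. \]
Since $h \leq \iota(\gamma, \calT)$, Lemma~\ref{lem:spiral} provides the required twist.
\end{proof}

As $(1 - 1/D)^j \leq \exp(-j/D)$, applying the theorem repeatedly gives:

\begin{corollary}
\label{cor:iterate}
For any curve $\gamma$, a sequence of at most $\lceil D \ln \iota(\gamma, \calT) \rceil$ moves of these two kinds takes $\calT$ to a triangulation meeting $\gamma$ at most $D$ times. \qed
\end{corollary}

\section{Multicurves}

Bell observes that his theorem has a counterpart for multicurves, in which one may also discard parallel copies of a short curve \cite[Section~4]{Bell}. This holds with $D = 19^\zeta \zeta$ too. We used that $\gamma$ is connected only to exclude $s = 0$ in Lemma~\ref{lem:spiral}. If $\gamma$ is a multicurve and the spiral found above has shift zero, then its strands are $h + 1 > m$ parallel components of $\gamma$, each meeting every edge at most twice. Discarding them lowers $\iota(\gamma, \calT)$ by more than $m = \iota(\gamma, \calT)/D$.

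\end{document}
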